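\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\X{\widetilde{X}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cN{\mathcal{N}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\dimB{\overline{\dim}_B\,}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Dimension and structure of the attractor of piecewise contracting maps in several variables.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how large the attractor of a piecewise contracting map of $\R^d$, $d\geq2$, can be, with no hypothesis of injectivity, entropy or genericity. Its upper box dimension is at most $d-2$ for piecewise affine maps, strictly less than $d-1$ for piecewise analytic maps, and at most $d-1$ when the pieces have Lipschitz boundaries. The three bounds are optimal. In particular, every piecewise analytic contraction of the plane has a totally disconnected attractor, although one of its $\omega$-limit sets may have Hausdorff dimension arbitrarily close to $1$, and with $C^\infty$ boundaries the attractor may contain an arc. We also prove that, in every dimension and for almost every choice of the linear parts, the attractor of a piecewise affine contraction has dimension zero for all translation vectors and all polyhedral partitions.
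\end{abstract}

\section{Introduction}\label{INTRO}

Let $X\subset\R^d$ be a compact set equal to the closure of its interior. We call $f:X\to X$ a {\em piecewise contracting map} (PCM) if there are $\lambda\in(0,1)$ and $N\geq2$ disjoint non-empty sets $X_1,\dots,X_N$, open in $X$ and with dense union, such that
\[
|f(x)-f(y)|\leq\lambda\,|x-y|\qquad\forall\,x,y\in X_i,\quad\forall\,i\in\{1,\dots,N\}.
\]
The sets $X_i$ are the {\em pieces} of $f$, their boundaries in $\R^d$ are its {\em walls}, and the restrictions $f|_{X_i}$ are its {\em branches}. Put $\Delta:=X\setminus\bigcup_iX_i$. Following \cite{CGMU16}, the {\em attractor} of $f$ is the compact set
\[
\Lambda:=\bigcap_{n\geq0}\Lambda_n,\qquad\text{where}\quad\Lambda_0:=X\quad\text{and}\quad\Lambda_{n+1}:=\overline{f(\Lambda_n\setminus\Delta)}.
\]
It contains the $\omega$-limit set $\omega(x)$ of every point $x$ of $\X:=\bigcap_{n\geq0}f^{-n}(X\setminus\Delta)$.

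On the interval the attractor is well understood. Calder\'on, Catsigeras and Guiraud \cite{CCG21} proved that it is a finite union of periodic orbits and minimal Cantor sets, when the branches are injective and the one-sided limits of $f$ at the ends of the pieces lie in $\X$. Under an additional separation property, it has dimension zero and zero entropy \cite{CV23}.

For $d\geq2$, most results concern typical maps, whose attractor consists of finitely many periodic orbits \cite{BD09,CB11,GP26,JL25}. Much less is known about an arbitrary map. Catsigeras, Guiraud, Meyroneinc and Ugalde \cite{CGMU16} showed that $\Lambda$ is totally disconnected if the number of itineraries grows slowly enough compared with the contraction. This growth is subexponential for conformal affine branches on polyhedral pieces \cite{Bu01,KR06b}. However, Kruglikov and Rypdal \cite{KR06a} found a piecewise affine contraction of the plane with positive entropy, and \cite{CGMU16} contains examples whose attractor is an interval, one of them piecewise affine in $\R^3$. Counting itineraries is therefore not enough. To our knowledge, even the total disconnectedness of the attractor of a general piecewise affine contraction of the plane was not known. In this paper we obtain the optimal restrictions on the size of $\Lambda$ in every dimension, and we locate the part of $\Lambda$ that can carry entropy.

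We first introduce some notation. We write $\cN(A,r)$ for the least number of sets of diameter at most $r$ which cover $A$. The Hausdorff measures, the Hausdorff dimension and the upper box dimension are denoted $\cH^s$, $\dim_H$ and $\overline{\dim}_B$. A {\em $j$-flat} is an affine subspace of dimension $j$.

\begin{definition}[Regularity]
A PCM $f$
\begin{itemize}
\item {\em has Lipschitz walls} if its walls are covered by finitely many Lipschitz images of $[0,1]^{d-1}$;
\item is {\em piecewise analytic} if the graph of each branch is a subanalytic subset of $\R^{2d}$;
\item is {\em piecewise affine} if each piece is a finite union of sets given by finitely many (strict or non-strict) affine inequalities, and each branch is the restriction of an affine map $f_i(x)=L_ix+b_i$.
\end{itemize}
\end{definition}

\noindent For instance, $f$ is piecewise analytic if each piece is given by finitely many inequalities between functions analytic near $X$, and each branch extends analytically to a neighborhood of the closure of its piece.

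The {\em cylinder} of a word $w=i_1\dots i_n$ of length $|w|=n$ is
\[
C_w:=\{x\in X:\ f^{t-1}(x)\in X_{i_t}\ \text{for}\ 1\leq t\leq n\}.
\]
It is open in $X$, and $f^n|_{C_w}$ extends to a $\lambda^n$-Lipschitz map $f_w:\overline{C_w}\to X$. When $f$ is piecewise affine, $f_w$ also denotes the affine map $f_{i_n}\circ\dots\circ f_{i_1}$ of $\R^d$. The {\em atom} of $w$ is $A_w:=f_w(\overline{C_w})$, and the {\em forward orbit} of a set $V$ is
\[
\cO(V):=\bigcup_{|w|\geq0}f_w\big(V\cap\overline{C_w}\big).
\]
Let $\Sigma\subset\{1,\dots,N\}^{\Z}$ be the subshift of the sequences all of whose subwords have non-empty cylinders. For $\theta\in\Sigma$, the atoms $A_{\theta_{-n}\dots\theta_{-1}}$ decrease to a single point $\pi(\theta)$. Since $f$ may have no invariant measure, we use those of the shift $\sigma$ on $\Sigma$.

\begin{definition}[Chaotic measure]
A {\em chaotic measure} of $f$ is the image under $\pi$ of an ergodic $\sigma$-invariant probability measure of positive entropy.
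\end{definition}

\begin{definition}[Resonance]
Let $f$ be piecewise affine with invertible linear parts. A flat $A$ is {\em resonant} if $f_v(A)=f_w(A)=A$ for two different words $v,w$ of the same length. We let $j(f)$ be the largest $j\in\{1,\dots,d-2\}$ for which there is a resonant $j$-flat, and $j(f):=0$ if there is no such $j$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{PRINCIPAL}
Let $d\geq2$ and let $f$ be a PCM of $X\subset\R^d$ with attractor $\Lambda$.

\noindent 1) If $f$ has Lipschitz walls, then $\dimB\Lambda\leq d-1$ and $\cH^{d-1}(\Lambda)<\infty$. Moreover, $\cH^{d-1}$-almost every point of $\Lambda$ lies in the forward orbit of the walls.

\noindent 2) If $f$ is piecewise analytic, then
\[
\dimB\Lambda<d-1,
\]
and every chaotic measure is carried by countably many subanalytic sets of dimension at most $d-2$.

\noindent 3) If $f$ is piecewise affine, then
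\[
\dimB\Lambda\leq d-2.
\]
If moreover $d\geq3$, then $\cH^{d-2}(\Lambda)<\infty$, and countably many $(d-2)$-flats cover $\cH^{d-2}$-almost all of $\Lambda$.

\noindent 4) If $f$ is piecewise affine with invertible linear parts, then $\dimB\Lambda\leq j(f)$, and every chaotic measure is carried by countably many $j(f)$-flats. There is a set $\mathcal G$ of $N$-tuples of invertible matrices, of full Lebesgue measure, such that $j(f)=0$ whenever $(L_1,\dots,L_N)\in\mathcal G$, whatever the vectors $b_i$ and the pieces.

\noindent 5) The bounds of parts 1), 2) and 3) are optimal. Precisely, for every $d\geq2$ there exist

a) a PCM whose walls lie in finitely many $C^\infty$ hypersurfaces, whose branches are analytic diffeomorphisms, and whose attractor contains a $(d-1)$-dimensional cube;

b) for each $\epsilon>0$, a piecewise analytic PCM and a point $x\in\X$ with $\dim_H\omega(x)>d-1-\epsilon$;

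c) a piecewise affine PCM and a point $x\in\X$ such that $\omega(x)$ is a $(d-2)$-dimensional cube.
\end{theorem}

A set of dimension less than $1$ is totally disconnected. So we obtain the following counterpart of the one-dimensional results.

\begin{corollary}\label{PLANE}
Let $f$ be either a piecewise analytic PCM of the plane, or a piecewise affine PCM of $\R^d$ with linear parts in $\mathcal G$. Then $\Lambda$ is totally disconnected, and hence is either countable or the union of a Cantor set and a countable set. Every chaotic measure of $f$ is purely atomic. If $f$ is piecewise affine, then $\dimB\Lambda=0$.
\end{corollary}

Atomic chaotic measures cannot be excluded in the plane, since the map of \cite{KR06a} has positive entropy and an attractor made of two points. Part 4) shows that the interval attractor of the three-dimensional example of \cite{CGMU16} requires an algebraic coincidence between the linear parts. Part 5c) is a direct extension of that example, included for completeness. Part 5b) has a different cause. Applied to the plane, it gives a fractal $\omega$-limit set of dimension almost $1$ for a map that has no non-atomic chaotic measure.

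\begin{remark}
The finiteness assertion of \cite{CCG21} has no analogue in the plane. Let $g$ be an affine PCM of the interval with two pieces and irrational rotation number \cite{GT88}, and let $h$ be a continuous semi-conjugacy onto the rotation. The function $h(x)-h(y)$ is invariant under $g\times g$. Hence this map has uncountably many pairwise disjoint $\omega$-limit sets.
\end{remark}

\begin{remark}
Our upper bounds use the number of cylinders that meet at a point. This multiplicity comes from the theory of piecewise expanding maps. In particular, Buzzi \cite{Bu00} and Tsujii \cite{Ts00,Ts01} dealt with the singular sets where it is large, for planar analytic maps and for affine maps. Here we make no attempt to control the multiplicity on these sets. Instead we cover their neighborhoods afresh at each scale, which stops the itineraries created there from being counted separately.
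\end{remark}

Section \ref{ROUTE} proves all of Theorem \ref{PRINCIPAL} except part 5b), which is stated there as Theorem \ref{THFRACTAL}. Section \ref{PROOF} contains the construction that proves Theorem \ref{THFRACTAL}.

\section{Route of the proof of Theorem \ref{PRINCIPAL}}\label{ROUTE}

Theorem \ref{THCOVER} below reduces the upper bounds to the study of a single iterate of $f$. Theorems \ref{THANALYTIC} and \ref{THRESONANCE} carry out this study for analytic and for affine maps. We begin with the elementary properties of cylinders and atoms.

\begin{lemma}\label{ATOMS}
Let $Y_n:=\bigcup_{|w|=n}f^n(C_w)$.

\noindent a) $\Lambda_n=\overline{Y_n}=\bigcup_{|w|=n}A_w$. In particular, $\pi(\Sigma)\subset\Lambda$.

\noindent b) If $x\in\overline{C_{vw}}$, then $x\in\overline{C_v}$ and $f_v(x)\in\overline{C_w}$.

\noindent c) If $\theta\in\Sigma$ and $w=\theta_0\dots\theta_{k-1}$, then $\pi(\theta)\in\overline{C_w}$ and $f_w(\pi(\theta))=\pi(\sigma^k\theta)$.
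\end{lemma}

\begin{proof}
We have $Y_{n+1}=f(Y_n\setminus\Delta)$. As $X_i$ is open in $X$, the set $Y_n\cap X_i$ is dense in $\overline{Y_n}\cap X_i$, and a) follows by induction. Part b) follows by continuity from the case $x\in C_{vw}$. For c), pick $x_n\in C_{\theta_{-n}\dots\theta_{k-1}}$. The points $f^n(x_n)\in C_w$ converge to $\pi(\theta)$, and their images under $f_w$ converge to $\pi(\sigma^k\theta)$.
\end{proof}

\subsection{Coverings of the attractor and entropy}

\begin{definition}[Multiple points]
For integers $k,m\geq1$ and for $r\geq0$, let $V_{k,m}(r)$ be the set of the points of $X$ lying at distance at most $r$ from more than $m$ cylinders of length $k$. We write $V_{k,m}:=V_{k,m}(0)$.
\end{definition}

\noindent The sets $V_{k,m}(r)$ are compact, and they decrease to $V_{k,m}$ as $r\to0$.

\begin{theorem}\label{THCOVER}
Suppose that $k,m\geq1$ and $s,C>0$ satisfy
\[
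m\lambda^{ks}<1\qquad\text{and}\qquad\cN\big(V_{k,m}(r),r\big)\leq Cr^{-s}\quad\forall\,r\in(0,\diam X].
\]
Then $\cN(\Lambda,r)=O(r^{-s})$, so that $\dimB\Lambda\leq s$ and $\cH^s(\Lambda)<\infty$. Moreover,
\[
\cH^s\big(\Lambda\setminus\cO(V_{k,m})\big)=0.
\]
\end{theorem}

\begin{proof}
Write $V(r):=V_{k,m}(r)$, and $F(E):=\bigcup_{|w|=k}f^k(E\cap C_w)$ for $E\subset X$. A set of diameter at most $r$ that contains a point of $X\setminus V(r)$ meets at most $m$ cylinders of length $k$. Any set meets at most $N^k$ of them. Therefore
\begin{equation}\label{STEP}
\cN\big(F(E\setminus V(r)),\lambda^kr\big)\leq m\,\cN(E,r)\qquad\text{and}\qquad\cN\big(F(V(r)),\lambda^kr\big)\leq CN^kr^{-s}.
\end{equation}
Let $r_n:=\lambda^{kn}\diam X$ and $\beta_n:=r_n^s\,\cN(Y_{kn},r_n)$. As $Y_{k(n+1)}=F(Y_{kn})$, we get from \eqref{STEP} that
\[
\beta_{n+1}\leq m\lambda^{ks}\beta_n+CN^k.
\]
Hence $\beta:=\sup_n\beta_n$ is finite. Since $\Lambda\subset\overline{Y_{kn}}$, this proves the first assertion.

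Now fix $\ell\geq1$, and consider the compact sets
\[
B_n:=\bigcup_{|w|\leq k\ell}f_w\big(V(r_n)\cap\overline{C_w}\big).
\]
They decrease to a subset of $\cO(V_{k,m})$. Put $E_n^0:=Y_{kn}$ and $E_n^{i+1}:=F(E_n^i\setminus V(r_{n+i}))$. Then $Y_{k(n+\ell)}\subset E_n^\ell\cup B_n$, and \eqref{STEP} gives
\[
r_{n+\ell}^s\,\cN(E_n^\ell,r_{n+\ell})\leq(m\lambda^{ks})^\ell\beta.
\]
For all $n\geq n_0$, the set $\Lambda\setminus B_{n_0}$ lies in the closure of $E_n^\ell$. So $\cH^s(\Lambda\setminus B_{n_0})\leq(m\lambda^{ks})^\ell\beta$. We conclude by letting first $n_0$ and then $\ell$ tend to infinity.
\end{proof}

\begin{lemma}\label{ENTROPY}
Let $\mu$ be an ergodic measure on $\Sigma$ whose entropy $h$ satisfies $kh>\log m$. Then $\pi(\theta)\in\cO(V_{k,m})$ for $\mu$-almost every $\theta$.
\end{lemma}

\begin{proof}
The number $kh$ is the conditional entropy of $\theta_0\dots\theta_{k-1}$ given the past $(\theta_n)_{n<0}$. The past determines $\pi(\theta)$. If $\pi(\theta)\notin V_{k,m}$, then Lemma \ref{ATOMS} c) leaves at most $m$ possibilities for $\theta_0\dots\theta_{k-1}$. Hence $\mu(\pi^{-1}V_{k,m})>0$. By ergodicity, for almost every $\theta$ there is $n\geq0$ with $\pi(\sigma^{-n}\theta)\in V_{k,m}$. Then $\pi(\theta)\in\cO(V_{k,m})$, again by Lemma \ref{ATOMS} c).
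\end{proof}

\subsection{Triple points of piecewise analytic maps}

Bounded subanalytic sets are stable under finite unions, intersections, differences, products, closures and projections. The boundary of such a set in $\R^d$ has dimension at most $d-1$, and subanalytic maps do not increase dimension. We use three further facts.

\begin{itemize}
\item[(S1)] Given finitely many subanalytic subsets of a cube, the cube has a finite subanalytic triangulation in which each of them is a union of open simplices \cite[Chapter 8]{vdD98}.
\item[(S2)] If $\varphi,\psi\geq0$ are continuous subanalytic functions on a compact subanalytic set, and $\psi$ vanishes wherever $\varphi$ does, then $\psi\leq C\varphi^\gamma$ for some $C,\gamma>0$. This is the \L ojasiewicz inequality \cite[Theorem 6.4]{BM88}.
\item[(S3)] If $A$ is a bounded subanalytic set of dimension at most $j$, there is $C$ such that $\cN(A\cap B,r)\leq C(R/r)^j$ for every ball $B$ of radius $R\geq r$ \cite[Corollary 5.7]{YC04}.
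\end{itemize}

If $f$ is piecewise analytic, then the cylinders, the maps $f_w$ and the sets $V_{k,m}$ are subanalytic.

\begin{theorem}\label{THANALYTIC}
Let $f$ be piecewise analytic and let $k\geq1$. Then $\dim V_{k,2}\leq d-2$, and there are $C>0$ and $\gamma\in(0,1/2]$ such that
\[
\cN\big(V_{k,2}(r),r\big)\leq Cr^{-(d-1-\gamma)}\qquad\forall\,r\in(0,\diam X].
\]
\end{theorem}

\begin{proof}
Triangulate a cube containing $X$ so that each cylinder of length $k$ is a union of open simplices. Let $x\in X$ lie outside the $(d-2)$-skeleton. If $x$ belongs to one of these cylinders, it is not in the closure of any other, because they are disjoint and open in $X$. Otherwise, a cylinder whose closure contains $x$ must contain a $d$-simplex whose closure contains $x$, and there are at most two such simplices. So $x\notin V_{k,2}$, which proves the first assertion.

If $V_{k,2}$ is empty, then so is $V_{k,2}(r)$ for small $r$, and there is nothing more to prove. Otherwise, let $\varphi(x)$ be the third smallest of the numbers $\dist(x,C_w)$, $|w|=k$. This function is continuous and subanalytic on $X$, and $V_{k,2}(r)=\{\varphi\leq r\}$. By (S2), every point of $V_{k,2}(r)$ is within distance $R:=C_1r^\gamma$ of $V_{k,2}$. We may assume that $\gamma\leq1/2$ and $R\geq r$.

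A point of $V_{k,2}(r)$ is also within distance $r$ of a cylinder that does not contain it. Hence it is within distance $r$ of $S:=\bigcup_{|w|=k}\partial C_w$, a set of dimension at most $d-1$. By (S3), we can cover $V_{k,2}$ by $O(R^{-(d-2)})$ balls of radius $R$. The part of $S$ inside each concentric ball of radius $3R$ is covered by $O((R/r)^{d-1})$ sets of diameter $r$. The $r$-neighborhoods of these sets cover $V_{k,2}(r)$. Therefore $\cN(V_{k,2}(r),r)=O(Rr^{-(d-1)})$, as claimed.
\end{proof}

\subsection{Piecewise affine maps and resonant flats}

In this subsection $f$ is piecewise affine. Each $\overline{C_w}$, and hence each $V_{k,m}$, is then a finite union of compact convex polyhedra.

\begin{lemma}\label{HOFFMAN}
If $j\geq0$ and $\dim V_{k,m}\leq j$, then $\cN(V_{k,m}(r),r)=O(r^{-j})$.
\end{lemma}

\begin{proof}
Hoffman's theorem \cite{Ho52} states that the distance from a point to the solution set of a consistent finite system of affine inequalities is at most a constant times the largest violation of these inequalities at that point. So, if compact convex polyhedra $P_0,\dots,P_m$ have a common point, then
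\[
\dist\Big(x,\bigcap_iP_i\Big)\leq C\max_i\dist(x,P_i).
\]
If they have no common point, then $\max_i\dist(x,P_i)$ is bounded away from zero. Apply this to the polyhedra that make up the sets $\overline{C_w}$, $|w|=k$. It follows that, for small $r$, the set $V_{k,m}(r)$ lies in the $Cr$-neighborhood of $V_{k,m}$, which gives the result.
\end{proof}

\begin{theorem}\label{THRESONANCE}
Suppose that the linear parts of $f$ are invertible. For every $\epsilon>0$ there exist $k,m\geq1$ such that $m\leq e^{\epsilon k}$ and $\dim V_{k,m}\leq j(f)$.
\end{theorem}

\begin{proof}
Let $(P_j)$ be the same statement with $j$ in place of $j(f)$. Theorem \ref{THANALYTIC} gives $(P_{d-2})$, with $m=2$. We assume $(P_j)$ for some $j$ with $j(f)<j\leq d-2$, and we prove $(P_{j-1})$.

Fix $\epsilon>0$ and take $k,m$ from $(P_j)$. Let $\mathcal F$ be a family of $M<\infty$ flats of dimension $j$ that covers $V_{k,m}$. For $n\geq1$ put
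\[
m':=(n+2)^{2M}N^{kM}m^n.
\]
As $m'\leq e^{2\epsilon kn}$ for large $n$, it suffices to show that $\dim V_{kn,m'}<j$.

Suppose on the contrary that $V_{kn,m'}$ contains a non-empty open subset of a $j$-flat $A$. The flats $f_v^{-1}(B)$, with $B\in\mathcal F$ and $|v|\leq kn$, are finite in number and have dimension $j$. Choose $x\in A\cap V_{kn,m'}$ outside all those that differ from $A$. Then
\begin{equation}\label{GENERIC}
|v|\leq kn\ \text{ and }\ f_v(x)\in V_{k,m}\quad\Longrightarrow\quad f_v(A)\in\mathcal F.
\end{equation}

Let $w=w_1\dots w_n$ be a concatenation of words of length $k$ such that $x\in\overline{C_w}$. For $0\leq t\leq n$, let $x_t$ and $A_t$ be the images of $x$ and $A$ under $f_{w_1\dots w_t}$. We associate to $w$ some disjoint intervals $[\alpha_i,\alpha_i']$ of $\{0,\dots,n\}$, as follows. Starting with $\alpha_0':=-1$, let $\alpha_i$ be the first $t>\alpha_{i-1}'$ with $A_t\in\mathcal F$, if there is one, and let $\alpha_i'$ be the last $t$ with $A_t=A_{\alpha_i}$. The flats $A_{\alpha_i}$ are pairwise different. So there are at most $M$ intervals, and at most $(n+2)^{2M}$ possible systems of intervals.

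Fix such a system, and count the corresponding words $w$ by choosing their blocks from left to right.
\begin{itemize}
\item The word $w_{\alpha_i+1}\dots w_{\alpha_i'}$ has a prescribed length, and it maps the already known flat $A_{\alpha_i}$ onto itself. Since no $j$-flat is resonant, there is at most one choice.
\item There are at most $N^k$ choices for the block $w_{\alpha_i'+1}$.
\item If $t<n$ lies in none of the intervals, then $A_t\notin\mathcal F$, and so $x_t\notin V_{k,m}$ by \eqref{GENERIC}. As $x_t\in\overline{C_{w_{t+1}}}$ by Lemma \ref{ATOMS} b), there are at most $m$ choices for $w_{t+1}$.
\end{itemize}
Thus $x$ lies in the closure of at most $m'$ cylinders of length $kn$. This contradicts $x\in V_{kn,m'}$.
\end{proof}

For a word $w=i_1\dots i_n$, write $L_w:=L_{i_n}\cdots L_{i_1}$. We define $\mathcal G$ as the set of $N$-tuples of invertible real matrices such that, for all different words $v,w$ of the same length, $L_v$ and $L_w$ have no common invariant subspace other than $\{0\}$ and $\R^d$.

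\begin{lemma}\label{TYPICAL}
The set $\mathcal G$ has full Lebesgue measure.
\end{lemma}

\begin{proof}
Fix two such words $v,w$, and $0<j<d$. Consider the $N$-tuples of complex matrices for which $L_v$ and $L_w$ have a common invariant complex subspace of dimension $j$. They form an algebraic set, because the Grassmannian is a projective variety. It is enough to show that this set is proper, for then its real points have measure zero.

By Breuillard, Green, Guralnick and Tao \cite[Theorem 1.1]{BGGT12}, the group $\mathrm{SL}_d(\mathbb C)$ contains a free subgroup of rank $2$, and hence one of rank $N$, in which any two non-commuting elements generate a Zariski dense subgroup. Take its free generators as $L_1,\dots,L_N$. Two different positive words of the same length do not commute in a free group. Hence $L_v$ and $L_w$ generate a Zariski dense subgroup, which acts irreducibly on $\mathbb C^d$.
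\end{proof}

\subsection{Large attractors}

The first example follows \cite{KR06a,CGMU16}.

\begin{proposition}\label{EXAFFINE}
There is a piecewise affine PCM of $[0,1]^d$ with a point of $\X$ whose $\omega$-limit set is a $(d-2)$-dimensional cube.
\end{proposition}

\begin{proof}
The case $d=2$ is trivial. For $d\geq3$, let $B:=2^{d-2}$ and let $e_0,\dots,e_{B-1}$ be the elements of $\{0,1\}^{d-2}$. With $z\in[0,1]^{d-2}$, define
\[
f(x,y,z):=\Big(\frac{x}{4B},\frac{By-ix}{4B},\frac{z+e_i}{2}\Big)\qquad\text{if}\quad ix<By<(i+1)x,\quad0\leq i<B,
\]
and $f(x,y,z):=(x,y,z)/2$ if $y>x$. On the first $B$ pieces, the ratio $y/x$ is multiplied by $B$ modulo $1$. If the expansion of $t\in(0,1)$ in base $B$ contains every finite word, then $(1,t,0)\in\X$ and its $\omega$-limit set is $\{(0,0)\}\times[0,1]^{d-2}$.
\end{proof}

The second example uses the idea of von Neumann's paradox of the line \cite{vN29}, in which an interval is enlarged by contracting its parts. We need the parts to be open, and we obtain this from the following theorem of Dougherty and Foreman \cite{DF94}.

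\begin{quote}
Let $\rho_1,\dots,\rho_6$ be free generators of a free group of homeomorphisms of a Polish space, acting freely on a comeager subset. Then there are disjoint open sets $R_1,\dots,R_6$ such that both $\bigcup_{i\leq3}\rho_i(R_i)$ and $\bigcup_{i\geq4}\rho_i(R_i)$ are dense.
\end{quote}

\begin{proposition}\label{EXSMOOTH}
There is a PCM of a cube with the properties listed in part 5a) of Theorem \ref{PRINCIPAL}.
\end{proposition}

\begin{proof}
Identify the projective line with $\R/\Z$. The connected group $\mathrm{PSL}_2(\R)$ contains a free group of rank $6$. So each non-trivial relation defines a proper analytic subset of $\mathrm{PSL}_2(\R)^6$, and there are free generators $\rho_1,\dots,\rho_6$ arbitrarily close to the identity. We choose them so that their lifts $\tilde\rho_i:\R\to\R$ have derivative at most $3/2$. The group they generate acts freely outside a countable set.

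Take the sets $R_i$ given by the above theorem. For $e\in\Z$, consider the open set of the points $x\in(0,1)$ that project into $R_i$ and satisfy $\tilde\rho_i(x)-e\in(0,1)$. Attach to it the map $(\tilde\rho_i-e)/2$ if $i\leq3$, and the map $(\tilde\rho_i-e+1)/2$ if $i\geq4$. These open sets are disjoint, finitely many of them are non-empty, and the union of their images is dense in $(0,1)$. Taking products, we obtain disjoint open subsets $U_1,\dots,U_M$ of $Q:=(0,1)^{d-1}$ and $\frac34$-Lipschitz analytic diffeomorphisms $h_1,\dots,h_M$ of $\R^{d-1}$, such that $\bigcup_jh_j(U_j)$ is a dense subset of $Q$. By induction, the open sets
\[
Q_0:=Q,\qquad Q_{n+1}:=\bigcup_jh_j(U_j\cap Q_n)
\]
are all dense in $Q$.

For $(x,y)\in\R^{d-1}\times\R$, let $H_j(x,y):=(h_j(x),y/2)$. Let $B$ be an open ball containing $\overline Q\times[-1,1]$, so large that $H_j(B)\subset B$ for all $j$. Choose $c\in(0,1)$ with $c^M>3/4$. Then choose similarities $S_j$ of ratio $c^j$ such that the balls $S_j(B)$, $1\leq j\leq M$, have disjoint closures in the interior of a cube $X$. Finally, let $g_j:\R^{d-1}\to(-1,1)$ be a $C^\infty$ function that is positive on $U_j$, negative on the other sets $U_i$, and zero elsewhere.

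The graph of $g_j$ divides $B$ into a lower part $B_j^-$ and an upper part $B_j^+$. Define
\[
f:=S_1H_jS_j^{-1}\ \text{ on }S_j(B_j^-)\quad(j\leq M),\qquad f:=S_{j+1}S_j^{-1}\ \text{ on }S_j(B_j^+)\quad(j<M).
\]
On $S_M(B_M^+)$ and outside the balls, let $f$ be a contracting homothety of $X$ into itself. All the branches are contractions.

If $x\in U_j$, the orbit of $S_1(x,0)$ passes through $S_2(x,0),\dots,S_j(x,0)$ without meeting $\Delta$, and then reaches $S_1(h_j(x),0)$. Since the sets $Y_n$ decrease, it follows that $S_1(Q_n\times\{0\})\subset Y_n$ for all $n$. Hence $S_1(\overline Q\times\{0\})\subset\Lambda$.
\end{proof}

The third example takes more work, and we postpone it to Section \ref{PROOF}.

\begin{theorem}[Fractal $\omega$-limits]\label{THFRACTAL}
For every $d\geq2$ and $\epsilon>0$ there is a PCM of a box of $\R^d$, with pieces given by polynomial inequalities and with rational branches, such that $\dim_H\omega(x)>d-1-\epsilon$ for some $x\in\X$.
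\end{theorem}

\subsection{Proof of Theorem \ref{PRINCIPAL}}

\noindent 1) A point of $V_{1,1}(r)$ is within distance $r$ of a piece that does not contain it, and hence within distance $r$ of the walls. So $\cN(V_{1,1}(r),r)=O(r^{-(d-1)})$, and $V_{1,1}$ is contained in the walls. Apply Theorem \ref{THCOVER} with $k=m=1$ and $s=d-1$.

\vspace{1ex}
\noindent 2) First choose $k$ with $2\lambda^{k/2}<1$, and then take $\gamma$ from Theorem \ref{THANALYTIC}. As $s:=d-1-\gamma\geq1/2$, Theorem \ref{THCOVER} applies with $m=2$, and gives $\dimB\Lambda\leq s<d-1$. By Lemma \ref{ENTROPY}, a chaotic measure is carried by $\cO(V_{k',2})$ for all large $k'$. By Theorem \ref{THANALYTIC}, this set is a countable union of subanalytic sets of dimension at most $d-2$.

\vspace{1ex}
\noindent 3) By Theorem \ref{THANALYTIC} and Lemma \ref{HOFFMAN}, we have $\cN(V_{k,2}(r),r)=O(r^{-(d-2)})$ for every $k$. Take $s:=d-2$ if $d\geq3$, and an arbitrary $s>0$ if $d=2$. Then apply Theorem \ref{THCOVER} with $m=2$ and $k$ large. The set $\cO(V_{k,2})$ is covered by countably many $(d-2)$-flats.

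\vspace{1ex}
\noindent 4) Let $s>j(f)$, and take $k,m$ from Theorem \ref{THRESONANCE} with $\epsilon<s\log(1/\lambda)$. Lemma \ref{HOFFMAN} and Theorem \ref{THCOVER} give $\dimB\Lambda\leq s$. For a chaotic measure, take instead $\epsilon$ smaller than its entropy and use Lemma \ref{ENTROPY}. Finally, the direction of a flat invariant under $f_v$ and $f_w$ is invariant under $L_v$ and $L_w$. So $j(f)=0$ when the linear parts belong to $\mathcal G$, which has full measure by Lemma \ref{TYPICAL}.

\vspace{1ex}
\noindent 5) This follows from Proposition \ref{EXSMOOTH}, Theorem \ref{THFRACTAL} and Proposition \ref{EXAFFINE}.\qed

\section{Proof of Theorem \ref{THFRACTAL}}\label{PROOF}

Our map moves orbits along a cusp towards its vertex, and then returns them to the mouth of the cusp. A cusp with such a return already appears in \cite{CGMU16}, where it produces a countable attractor. Here the cusp is very thin and the motion is very slow. During an excursion, the map reads digits lying deep in the transverse coordinate $y$, and writes them into the longitudinal coordinate $x$ at a much larger scale. The return copies $x$ into $y$, so that the same information can be read again.

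Subsection \ref{PREM} defines the map, and Subsection \ref{EXCURSIONS} describes one excursion. In Subsection \ref{CANTOR} we show that chains of excursions of decreasing lengths end near every point of a set of large dimension. In Subsection \ref{END} we find a single orbit that accumulates on a large part of this set.

\subsection{Preliminary results}\label{PREM}

The writing relies on an elementary property of expansions in a rational base (compare \cite{AFS08}).

\begin{lemma}\label{DIGITS}
Let $K\geq2$ and $n\geq1$ be integers, and $\kappa:=1+1/K$. Every $S\in K^{1-n}\Z$ with $|S|\leq\frac K2\kappa^n$ can be written as $S=\sum_{i=0}^{n-1}c_i\kappa^i$, with integers $|c_i|\leq K$.
\end{lemma}

\begin{proof}
For $n=1$, take $c_0=S$. For $n\geq2$, choose an integer $c\equiv K^{n-1}S\pmod K$ at distance at most $K/2$ from $S\kappa^{1-n}$. Then $|c|\leq K+\frac12$, so $|c|\leq K$. The number $S-c\kappa^{n-1}$ belongs to $K^{2-n}\Z$, and its absolute value is at most $\frac K2\kappa^{n-1}$. The lemma follows by induction.
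\end{proof}

Fix $\delta\in(0,1/20)$ with $15\delta<\epsilon$. For an integer $K$, put $\kappa:=1+1/K$ and $L:=5^{d-2}(2K+1)+2$. We take $K$ so large that
\begin{equation}\label{KLARGE}
L\geq2^{22},\qquad8<K^\delta,\qquad2L<K^{1+\delta},\qquad\kappa^4<2^\delta.
\end{equation}
Let $p$ and $q$ be the least integers with $\kappa^p\geq4$ and $\kappa^q\geq2L$. Then $q>p\geq2$, and
\begin{equation}\label{PQ}
2L\leq\kappa^q<4L,\qquad L/4<\kappa^{q-p}<L.
\end{equation}
List the elements of $\{-K,\dots,K\}\times\{-2,\dots,2\}^{d-2}$ as $(a_i,v_i)$, $0\leq i\leq L-3$. Put $\tau_{L-2}:=1/3$ and $\tau_{L-1}:=\tau$, where the parameter $\tau\in[1/4,1/2]$ will be chosen in Subsection \ref{END}. For a small $x_*>0$, consider the box
\[
X:=[0,x_*]\times[0,x_*^p]\times[-6,6]^{d-2},
\]
with coordinates $(x,y,z)$. When $d=2$, everything concerning $z$ is to be omitted. The pieces and the branches are the following.

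\begin{itemize}
\item {\em Waiting pieces.} For $i\in\{0,1\}$, on $\{y>x^q,\ ix^p<2y<(i+1)x^p\}$,
\[
f(x,y,z):=\Big(\frac x\kappa,\ \frac{2y-ix^p}{\kappa^p},\ \frac23z\Big).
\]
\item {\em Writing pieces.} For $0\leq i\leq L-3$, on $\{ix^q<Ly<(i+1)x^q\}$,
\[
f(x,y,z):=\Big(\frac x{\kappa+a_ix},\ \frac{Ly-ix^q}{(\kappa+a_ix)^q},\ \frac23z+v_i\Big).
\]
\item {\em Return pieces.} For $i\in\{L-2,L-1\}$, on $\{ix^q<Ly<(i+1)x^q\}$,
\[
f(x,y,z):=\Big(x_*,\ x_*^p\,(\tau_i+x+Ly-ix^q),\ \frac23z\Big).
\]
\item On $\{y>x^p\}$, the map $f$ is constant.
\end{itemize}

In the coordinates $u:=1/x$, $t:=y/x^p$ and $s:=y/x^q$, the first three kinds of branches act by
\begin{equation}\label{RULES}
\begin{array}{ll}
\text{waiting:}&(u,t)\mapsto(\kappa u,\ 2t-i),\\[2pt]
\text{writing:}&(u,s)\mapsto(\kappa u+a_i,\ Ls-i),\\[2pt]
\text{return:}&x\ \text{becomes}\ x_*,\ \text{and}\ t\ \text{becomes}\ \tau_i+u^{-1}+u^{-q}(Ls-i).
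\end{array}
\end{equation}

\begin{lemma}
If $x_*$ is small enough, independently of $\tau$, then $f$ is a PCM of $X$.
\end{lemma}

\begin{proof}
The pieces are disjoint and open in $X$, and their union is dense. If $x_*<K^{-2}$, then $\kappa+a_ix>1$, and \eqref{RULES} shows that each piece is mapped into $X$.

Each non-constant branch is the product of a planar map and of a contraction of ratio $2/3$ in $z$. For the waiting and writing pieces, the planar map does not depend on $x_*$ and is smooth near the origin. Its differential at the origin is $\mathrm{diag}(1/\kappa,2\kappa^{-p})$ or $\mathrm{diag}(1/\kappa,L\kappa^{-q})$, which has norm $1/\kappa<1$. So it contracts the rectangle $[0,x_*]\times[0,x_*^p]$ when $x_*$ is small. For the return pieces, the planar map has Lipschitz constant $O(x_*^p)$.
\end{proof}

We fix such an $x_*\leq2^{-20}$, and put $\eta_j:=(\kappa^{-j}x_*)^{q-p}$. By \eqref{KLARGE} and \eqref{PQ},
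\begin{equation}\label{ETA}
\eta_0L^{-j}\leq\eta_j\leq\eta_0(4/L)^j\leq2^{-20(j+1)}\qquad\forall\,j\geq0.
\end{equation}
From now on, the constants $c>0$ and those implied by $O$ and $\asymp$ may depend on $d,\delta,K$ and $x_*$, but not on $\tau$ or on the integer $k$ introduced below.

\subsection{Gates and excursions}\label{EXCURSIONS}

For $t\in(0,1)$, we write $[t,z]:=(x_*,x_*^pt,z)$. We let $\{\cdot\}$ denote the fractional part and $\|\cdot\|$ the distance to $\Z$.

\begin{definition}[Gates and safe points]
A {\em gate of order $J\geq1$} is an interval $\Gamma=\big(2^{-J}a,\,2^{-J}(a+\eta_J)\big)\subset(0,1)$, with $a\in\Z$, such that $\{2^jt\}>\eta_j$ for all $t\in\Gamma$ and $0\leq j<J$. A point $t\in(0,1)$ is {\em safe} if $\|2^jt\|\geq2^{-j-5}$ for all $j\geq0$.
\end{definition}

By \eqref{RULES}, if $t$ lies in a gate of order $J$, the orbit of $[t,z]$ spends its first $J$ steps in the waiting pieces. After these steps $u=\kappa^J/x_*$, and the coordinate $s$ is an affine function of $t$ that maps the gate onto $(0,1)$.

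The point $1/3$ is safe. The unsafe points have Lebesgue measure at most $\sum_{j\geq0}2^{-j-4}=1/8$.

\begin{lemma}\label{GATE}
Let $t_0$ be safe and $J\geq26$. Every interval of length at least $2^{2-J}$ contained in $[t_0-2^{-J/3},t_0+2^{-J/3}]$ contains a gate of order $J$.
\end{lemma}

\begin{proof}
The interval lies in $(0,1)$, and it contains $[2^{-J}a,2^{-J}(a+1)]$ for some odd $a$. Let $t\in(2^{-J}a,2^{-J}(a+\eta_J))$ and $0\leq j<J$.

Suppose that $j\geq J/20$. Since $a$ is odd, $\{2^jt\}>2^{j-J}\geq2^{-20j}$, and this exceeds $\eta_j$ by \eqref{ETA}. Suppose now that $j<J/20$. Then $2j+6\leq J/3$, and so
\[
\|2^jt\|\geq2^{-j-5}-2^{j-J/3}\geq2^{-j-6}>\eta_j.\qedhere
\]
\end{proof}

For $k\geq1$, define
\[
T_k:=2^k,\qquad n_k:=\lfloor(1-\delta)T_k\rfloor,\qquad U_k:=\big\{\kappa^{T_k}/x_*+S:\ S\in K^{1-n_k}\Z\cap[0,1]\big\}.
\]
For $u\in U_k$, let $Q(u)$ be the open interval $(u^{-1},u^{-1}+u^{-q})$. Let $E_k$ be the set of the strings $e=(e_0,\dots,e_{n_k-1})$ of elements of $\{-2,\dots,2\}^{d-2}$, and put $\zeta(e):=\sum_i(2/3)^{i+1}e_i$.

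\begin{lemma}\label{EXCURSION}
Let $\Gamma$ be a gate of order $J\leq T_k-n_k$. Let $u\in U_k$, $e\in E_k$ and $i\in\{L-2,L-1\}$. Then there exist an open interval $P\subset\Gamma$ and an affine bijection $G:P\to\tau_i+Q(u)$ with the following property. For all $t\in P$ and all $z$, the orbit of $[t,z]$ avoids $\Delta$ up to time $T_k$, and
\[
f^{T_k+1}[t,z]=\big[G(t),\ \zeta(e)+(2/3)^{T_k+1}z\big].
\]
Neither $P$ nor $G-\tau_i$ depends on $\tau$. Moreover, if $k$ is large enough, then
\begin{equation}\label{SIZES}
|P|\geq K^{-(1+\delta)T_k}\qquad\text{and}\qquad K^{-\delta T_k}\leq|G'|\leq1.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{DIGITS}, we can write $u=\kappa^{T_k}/x_*+\sum_{l<n_k}c_l\kappa^l$ with $|c_l|\leq K$. After the $J$ waiting steps, the coordinate $s$ ranges over all of $(0,1)$. By \eqref{RULES}, its digits in base $L$ are the indices of the pieces visited next, up to the first return.

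Let $P$ be the set of the points of $\Gamma$ for which these digits select, in this order:
\begin{itemize}
\item the writing piece labelled $(0,0)$, repeated $T_k-J-n_k$ times;
\item the writing pieces labelled $(c_{n_k-1},e_{n_k-1}),\dots,(c_0,e_0)$;
\item the return piece of index $i$.
\end{itemize}
Then $P$ is an open interval, and the formula for $f^{T_k+1}$ follows from \eqref{RULES} and from the action on $z$.

We have $|P|=2^{-J}\eta_JL^{J-T_k-1}$. So \eqref{ETA} gives
\[
c\,(2L)^{-T_k}\leq|P|\leq(L/2)^{-T_k}.
\]
By \eqref{PQ}, $|Q(u)|=u^{-q}\geq c\,(4L)^{-T_k}$, and hence $|G'|\geq c\,8^{-T_k}$. The two lower bounds in \eqref{SIZES} now follow from \eqref{KLARGE}. The upper bound holds because the branches are contractions.
\end{proof}

\begin{lemma}\label{WINDOW}
If $k$ is large enough, then

\noindent a) the intervals $Q(u)$, $u\in U_k$, are separated by gaps of length at least $K^{-T_k}$, and two consecutive points $u^{-1}$ are at distance at most $K^{-(1-2\delta)T_k}$;

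\noindent b) the convex hull of $\{1/3+u^{-1}:u\in U_{k+1}\}$ contains a gate $\Gamma_k$ of order at most $T_k-n_k$;

\noindent c) every $z\in[-1,1]^{d-2}$ can be written as $\zeta(e)+(2/3)^{T_k+1}z'$, with $e\in E_k$ and $z'\in[-1,1]^{d-2}$.
\end{lemma}

\begin{proof}
a) The distance between consecutive points $u^{-1}$ is $\asymp\kappa^{-2T_k}K^{-(1-\delta)T_k}$. As $\kappa^2<K^\delta$, for large $k$ it lies between $2K^{-T_k}$ and $K^{-(1-2\delta)T_k}$. On the other hand, $|Q(u)|\leq(2L)^{-T_k}\leq K^{-T_k}$.

b) This convex hull has length $\asymp\kappa^{-4T_k}$, and it lies within distance $O(\kappa^{-2T_k})$ of the safe point $1/3$. Let $J$ be the least integer such that $2^{2-J}$ does not exceed its length. Then $2^{-J/3}\asymp\kappa^{-4T_k/3}$, so Lemma \ref{GATE} applies when $k$ is large. By \eqref{KLARGE},
\[
J=4T_k\log_2\kappa+O(1)\leq\delta T_k\leq T_k-n_k.
\]

c) Put $n:=n_k$. We have $\zeta(e)=(2/3)^n\sum_ie_i(3/2)^{n-1-i}$. By Lemma \ref{DIGITS} applied to the base $3/2$, each coordinate of $\zeta(e)$ can be given any value in $2\cdot3^{-n}\Z\cap[-1,1]$. So we can approximate each coordinate of $z$ with an error at most $3^{-n}$. This is less than $(2/3)^{T_k+1}$ for large $k$.
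\end{proof}

\subsection{Chains of excursions}\label{CANTOR}

Fix a large integer $k_0$, so that \eqref{SIZES} and Lemma \ref{WINDOW} hold for all $k\geq k_0$, and fix $u_{k_0}\in U_{k_0}$. Let $\mathbf E$ be the compact space $\prod_{k\geq k_0}E_k$. For $\mathbf e=(e^k)_{k\geq k_0}\in\mathbf E$, put
\[
z(\mathbf e):=\sum_{k\geq k_0}(2/3)^{R_k}\zeta(e^k),\qquad\text{where}\quad R_k:=\sum_{k_0\leq l<k}(T_l+1).
\]
This is a continuous function of $\mathbf e$. By Lemma \ref{WINDOW} c), it takes every value in $[-1,1]^{d-2}$.

Fix $\mathbf e\in\mathbf E$. For $k\geq k_0$ and $u\in U_k$, let $P_k(u)\subset\Gamma_k$ and $G_{k,u}$ be given by Lemma \ref{EXCURSION}, applied to $\Gamma_k$, $u$ and $e^k$. We use the return index $i=L-2$ if $k>k_0$, and $i=L-1$ if $k=k_0$. Thus the image of $G_{k,u}$ is $1/3+Q(u)$ in the first case, and $\tau+Q(u)$ in the second.

\begin{definition}[Chains]
A {\em chain} is a sequence $(u_{k_0},\dots,u_k)$, with $u_l\in U_l$, such that
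\[
1/3+\overline{Q(u_{l+1})}\subset P_l(u_l)\qquad\text{for}\quad k_0\leq l<k.
\]
Its {\em interval of level $k$} is the open interval
\[
G_{k_0,u_{k_0}}\circ\dots\circ G_{k,u_k}\big(P_k(u_k)\big)-\tau.
\]
We let $Z(\mathbf e)\subset Q(u_{k_0})$ be the set of the points that belong to an interval of every level.
\end{definition}

These intervals do not depend on $\tau$, and their lengths tend to zero as the level grows. The closure of an interval of level $k+1$ lies in the interval of level $k$ of the same chain. In particular, $Z(\mathbf e)$ is compact.

\begin{lemma}\label{SLICE}
For every $\mathbf e\in\mathbf E$, we have $\dim_HZ(\mathbf e)\geq1-14\delta$.
\end{lemma}

\begin{proof}
Let $u\in U_k$. By \eqref{SIZES} and parts a) and b) of Lemma \ref{WINDOW}, the number of $u'\in U_{k+1}$ with $1/3+\overline{Q(u')}\subset P_k(u)$ is at least
\[
K^{-(1+\delta)T_k}K^{(1-2\delta)T_{k+1}}-3=K^{(1-5\delta)T_k}-3.
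\]
Since $k_0$ is large, each interval of level $k$ therefore contains at least $m_{k+1}:=\lceil K^{(1-6\delta)T_k}\rceil$ intervals of level $k+1$. By \eqref{SIZES} and Lemma \ref{WINDOW} a), they are separated by gaps of length at least
\[
K^{-T_{k+1}}\prod_{l=k_0}^kK^{-\delta T_l}\geq K^{-(2+2\delta)T_k}=:\epsilon_{k+1}.
\]
For any nested construction with these two properties, the limit set has Hausdorff dimension at least
\[
\liminf_{k\to\infty}\frac{\log(m_{k_0+1}\cdots m_k)}{-\log(m_{k+1}\epsilon_{k+1})},
\]
see \cite[Example 4.6]{Fa03}. As $T_{k_0}+\dots+T_{k-1}=T_k-T_{k_0}$, this limit equals $(1-6\delta)/(1+8\delta)$, which is at least $1-14\delta$.
\end{proof}

\begin{corollary}\label{FROSTMAN}
The set $\mathcal Z:=\{(\xi,z(\mathbf e)):\mathbf e\in\mathbf E,\ \xi\in Z(\mathbf e)\}$ is compact. It carries a non-zero finite measure $\nu$ such that $\nu(B)\leq r^{d-1-15\delta}$ for every ball $B$ of radius $r$.
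\end{corollary}

\begin{proof}
The intervals of a given level depend on finitely many terms of $\mathbf e$, and $Z(\mathbf e)$ is unchanged if we replace them by their closures. So the set of the pairs $(\xi,\mathbf e)$ with $\xi\in Z(\mathbf e)$ is compact, and hence so is $\mathcal Z$.

By Lemma \ref{SLICE}, the slice of $\mathcal Z$ over each $z\in[-1,1]^{d-2}$ has infinite $\cH^{1-15\delta}$-measure. The upper integral of these measures with respect to $z$ is at most a constant times $\cH^{d-1-15\delta}(\mathcal Z)$, see \cite[Theorem 7.7]{Ma95}. So $\cH^{d-1-15\delta}(\mathcal Z)>0$, and Frostman's lemma \cite[Theorem 8.8]{Ma95} provides $\nu$.
\end{proof}

\subsection{End of proof of Theorem \ref{THFRACTAL}}\label{END}

We now choose $\tau$, on which neither $\mathcal Z$ nor $\nu$ depends. If $(\xi,z)\in\mathcal Z$, then $0<\xi<1/2$. So the parameters $\tau\in[1/4,1/2]$ for which $\tau+\xi$ is safe have Lebesgue measure at least $1/4-1/8$. By Fubini's theorem, we can fix $\tau$ so that $\tau+\xi$ is safe for a set of points $(\xi,z)$ of positive $\nu$-measure. By Corollary \ref{FROSTMAN} and the mass distribution principle, the set
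\[
\Omega:=\big\{[\tau+\xi,z]:\ (\xi,z)\in\mathcal Z\ \text{and}\ \tau+\xi\ \text{is safe}\big\}
\]
satisfies
\[
\dim_H\Omega\geq d-1-15\delta>d-1-\epsilon.
\]
It remains to find an orbit that accumulates at every point of $\Omega$.

\begin{lemma}\label{REACH}
Let $I$ be an open interval containing a safe point. Let $[t',z']\in\Omega$ and $\rho>0$. Then there exist an open interval $P\subset I$, an integer $n\geq1$, and an affine bijection $G$ from $P$ onto an open interval that contains $t'$ and has length less than $\rho$, with the following property. For all $t\in P$ and all $z$, the orbit of $[t,z]$ avoids $\Delta$ before time $n$, and $f^n[t,z]=[G(t),z'']$ with $|z''-z'|<\rho$.
\end{lemma}

\begin{proof}
By Lemma \ref{GATE}, the interval $I$ contains a gate $\Gamma$ of some order $J$. Take $\mathbf e\in\mathbf E$ with $t'-\tau\in Z(\mathbf e)$ and $z'=z(\mathbf e)$. Let $k>k_0$ be such that $T_k-n_k\geq J$, and let $(u_{k_0},\dots,u_k)$ be a chain whose interval contains $t'-\tau$.

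Apply Lemma \ref{EXCURSION} to $\Gamma$, $u_k$, $e^k$ and $i=L-2$. It gives an interval $P\subset\Gamma$ that one excursion maps onto $1/3+Q(u_k)$. This is exactly the interval $G_{k,u_k}(P_k(u_k))$. From there, the orbits follow the excursions of the chain, with indices $k-1,\dots,k_0$. The resulting affine map $G$ sends $P$ onto the interval of the chain, translated by $\tau$. The last coordinate becomes
\[
z''=\sum_{l=k_0}^k(2/3)^{R_l}\zeta(e^l)+(2/3)^{R_{k+1}}z.
\]
Both the length of $G(P)$ and $|z''-z'|$ are less than $\rho$ when $k$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THFRACTAL}]
Let $([t_l,z_l])_{l\geq1}$ be a sequence in $\Omega$ such that every point of $\Omega$ is the limit of a subsequence. We construct open intervals $I_l\subset(0,1)$ with $\overline{I_{l+1}}\subset I_l$, and increasing times $N_l$, with the following properties.
\begin{itemize}
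\item For $t\in I_l$, the orbit of $[t,0]$ avoids $\Delta$ before time $N_l$.
\item For $t\in I_l$, we have $f^{N_l}[t,0]=[\Phi_l(t),\tilde z_l]$, where $|\tilde z_l-z_l|<1/l$, and $\Phi_l$ is an affine bijection from $I_l$ onto an open interval that contains $t_l$ and has length less than $1/l$.
\end{itemize}
For $l=1$, apply Lemma \ref{REACH} with $I=(0,1)$. To pass from $l$ to $l+1$, recall that $t_l$ is safe. Apply Lemma \ref{REACH} to the target $[t_{l+1},z_{l+1}]$, with $\rho=1/(l+1)$, and to an interval $I\ni t_l$ whose closure lies in $\Phi_l(I_l)$. Then put $I_{l+1}:=\Phi_l^{-1}(P)$ and $N_{l+1}:=N_l+n$.

Let $t_\infty$ be a point common to all the intervals $I_l$. Then $x:=[t_\infty,0]$ belongs to $\X$, and $\omega(x)\supset\Omega$. Hence $\dim_H\omega(x)>d-1-\epsilon$.
\end{proof}

This also completes the proof of Theorem \ref{PRINCIPAL}. The return branches of our map are not injective, and we used this to make two different excursions end on exactly the same interval. We do not know whether Theorem \ref{THFRACTAL} holds with injective branches, nor whether such large $\omega$-limit sets can occur for a set of initial points of positive Lebesgue measure.

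\end{document}
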